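\documentclass[aps,prd,11pt,a4paper,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\mt}{\tilde m}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Raising the SUSY-breaking scale with two Goldstone Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We obtain the one-loop alignment potential of the supersymmetric $\SU(4)$
Goldstone-Higgs model in closed form. In the $\Sp(4)$ vacuum studied so far, the
singlet Goldstone boson is exactly massless and the Higgs mass at the published
multi-TeV benchmark is at most 93~GeV. We then show that the same superfields and
superpotential have a second vacuum, $\SU(4)\to\SO(4)$, which is selected
radiatively by a soft mass for the singlet superfield. In it both Higgs doublets
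are pseudo-Goldstone bosons, the $D$-term quartic coupling survives, and
$\tan\beta$ is determined by loops. The singlet soft mass and the
$\SU(4)$-breaking scale lie one loop factor above the sfermions and two above the
Goldstone masses. We give explicit solutions with a 125~GeV Higgs boson in which
these scales are about $3\times10^6$~GeV and $3\times10^9$~GeV. No top partners
or new gauge interactions are needed. One tuning remains, and its size is set by
the stop mass.
\end{abstract}

\maketitle

\section{Motivation}

\noindent
If the Higgs doublet is a pseudo-Goldstone boson (pGB), its mass does not follow
the soft terms at tree level, and supersymmetry (SUSY) may be broken well above
the Fermi scale. Alanne, Rzehak, Sannino and Thomsen~\cite{ARST} proposed an
economical model of this kind, based on the elementary Goldstone Higgs of
Ref.~\cite{EGH}. Soft terms break $\SU(4)\to\Sp(4)$, and loops fix the alignment
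of the electroweak (EW) group. They reported a numerical solution with 3~TeV
superpartners, a symmetry-breaking scale $v=5.6$~TeV, $\tan\beta=1$ and a 125~GeV
Higgs boson.

In the supersymmetric pGB models known to us, only one combination of the two
doublets is a Goldstone boson once SUSY is broken, so $\tan\beta$ is fixed at
tree level. If $\tan\beta=1$, as in Ref.~\cite{DGP}, the $D$-term quartic
vanishes. The Higgs mass must then come from extra explicit breaking~\cite{CKL}
or from a very high scale~\cite{HKW,RS,Unwin}. Large $\tan\beta$ has been obtained
with $\SU(3)$ symmetries and additional
interactions~\cite{DP,BCG,CFPW,BCFP,Roy,KL}, with scalars of order 10~TeV in
Ref.~\cite{CFPW}. Twin constructions add a mirror sector~\cite{CH,MMS}.

Here we obtain two results. First, we compute the alignment potential of
Ref.~\cite{ARST} analytically and find that its benchmark does not give the
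observed Higgs mass. No choice of singlet couplings changes this. Second, we
find a vacuum of the same superfields that does give it. The only new parameter
is a soft mass $m_\Omega$ for the singlet. In this vacuum the whole $2\times2$
Higgs mass matrix vanishes by symmetry while the higgsinos are heavy. Loops then
determine $\tan\beta$ as well as the Fermi scale, and the Goldstone masses
squared are of two-loop order in $m_\Omega^2$. To our knowledge these features
are new.

Some ingredients are familiar. We lift a flat direction as Gildener and Weinberg
did~\cite{GW}, using a running soft mass as in radiative Peccei--Quinn
breaking~\cite{MSY}. Two Goldstone doublets occur in non-supersymmetric composite
models~\cite{Mrazek}. The boundary condition that we find for the Higgs masses
also arises in scalar sequestering~\cite{MNP,PRS}, where it is produced by a
strongly coupled hidden sector.

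Section~\ref{sec:model} defines the model and classifies its vacua.
Section~\ref{sec:rad} contains the quantum corrections, the alignment and the
spectrum, and Sec.~\ref{sec:conc} concludes.

\section{The model and notation}
\label{sec:model}

\noindent
We use $\SU(4)\simeq\SO(6)$ and write the Higgs multiplet as a complex
six-vector $\Phi$. It contains the doublets $H_u,H_d$ and two EW singlets
$S_\pm$. Its invariants are
\begin{equation}
\begin{split}
N&=\Phi^\dagger\Phi=|H_u|^2+|H_d|^2+|S_+|^2+|S_-|^2,\\
P&=\Phi\cdot\Phi=2(H_u\cdot H_d+S_+S_-),
\end{split}
\end{equation}
with $N\ge|P|$. We define the symmetry-breaking scale by $v^2=2\langle N\rangle$.
With an $\SU(4)$ singlet $\Omega$, the general renormalizable superpotential is
\begin{equation}
W=\tfrac12(\mu+\lambda\Omega)P+w(\Omega),
\end{equation}
where $w$ is a cubic polynomial. This is the superpotential of
Ref.~\cite{ARST}, with our $\lambda$ equal to twice theirs. The higgsino mass is
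$\mu_e=\mu+\lambda\langle\Omega\rangle$.

\subsection{Electroweak and Yukawa sectors}

\noindent
These sectors are those of the minimal supersymmetric Standard Model (MSSM), in
the conventions of Ref.~\cite{Martin}. In particular
$H_u\cdot H_d=h_u^+h_d^--h_u^0h_d^0$ and
\begin{equation}
V_D=\frac{g^2+g'^2}{8}\left(|H_u|^2-|H_d|^2\right)^2
+\frac{g^2}{2}|H_u^\dagger H_d|^2 .
\label{eq:VD}
\end{equation}
We keep only the top Yukawa coupling $y$. Its Standard-Model (SM) counterpart is
$y_t=y\sin\beta$. We abbreviate $\gamma=3g^2+g'^2$.

The gauge and Yukawa couplings involve only the doublets. The subgroup $\SO(2)$
acting as $S_\pm\to e^{\pm i\alpha}S_\pm$ is therefore exact, and it has no gauge
anomaly. Any vacuum with $\langle S_\pm\rangle\neq0$ has a neutral scalar that is
massless to all orders. This is the state called $\pi_5^I$ in Ref.~\cite{ARST},
so the mass of about 80~GeV quoted there cannot be correct.

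\subsection{Soft supersymmetry breaking}

\noindent
Adding $\SU(4)$-invariant soft terms gives the tree-level potential $V_0+V_D$,
with
\begin{equation}
V_0=\left|\tfrac{\lambda}{2}P+w'\right|^2+|\mu+\lambda\Omega|^2N
+m^2N+(BP+\hc)+m_\Omega^2|\Omega|^2 .
\label{eq:V0}
\end{equation}
Reference~\cite{ARST} sets $m_\Omega=0$, although no symmetry requires this.

The sfermions have a common soft mass $\mt$ and vanishing expectation values.
The bino and wino have a common mass $M_g>0$, and the stop trilinear coupling
$A_t$ is real. As in Ref.~\cite{ARST}, the Higgs-sector parameters are
$\SU(4)$ invariant at one $\overline{\rm DR}$ scale, which we call $\Lambda$.

\subsection{Two patterns of symmetry breaking}
\label{sec:patterns}

\noindent
Any $\Phi$ can be written as $e^{i\theta}(\vec r_1+i\vec r_2)$ with real
orthogonal vectors and $|\vec r_1|\ge|\vec r_2|$. Then $N=r_1^2+r_2^2$ and
$|P|=r_1^2-r_2^2$, so there are two kinds of nonzero orbit:
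\begin{equation}
N=|P|:\quad \SU(4)\to\Sp(4),\qquad\qquad
N>|P|:\quad \SU(4)\to\SO(4).
\end{equation}
They have five and nine Goldstone bosons, respectively. Let $U(N,P,\Omega)$ be
any invariant potential, possibly including invariant loop corrections, and let
subscripts denote derivatives. Around a point with $H_u=H_d=0$ it gives the
doublets the mass terms
\begin{equation}
U_N\left(|H_u|^2+|H_d|^2\right)+\left(2U_P\,H_u\cdot H_d+\hc\right).
\label{eq:Umass}
\end{equation}

In the $\Sp(4)$ case, stationarity with respect to $S_\pm$ requires
$U_N=2|U_P|$. One doublet is massless and has $\tan\beta=1$. The other has mass
squared $m_0^2=2U_N$. The doublet part of $\Phi$ is real up to a phase on the
entire Goldstone manifold, so $V_D$ vanishes there.

In the $\SO(4)$ case, $N$ and $P$ vary independently. Stationarity requires
\begin{equation}
U_N=U_P=0,
\label{eq:both}
\end{equation}
and both doublets are massless. For arbitrary small $H_u,H_d$ one can adjust
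$S_\pm$ to keep $N$ and $P$ fixed. The doublets are thus coordinates on the
Goldstone manifold, and their tree-level potential is exactly $V_D$.

The second pattern is invisible in a tree-level analysis. At fixed $P$ and
$\Omega$, Eq.~\eqref{eq:V0} is an affine function of $N$. A stationary point with
$N>|P|$ therefore lies on a line of constant $V_0$ and cannot be an isolated
minimum. This remains true for any number of singlets. An isolated $\SO(4)$
vacuum needs curvature in $N$, which we will obtain from loops.

\section{Radiative corrections and vacuum alignment}
\label{sec:rad}

\subsection{The one-loop effective potential}

\noindent
In Landau gauge the one-loop potential is
\begin{equation}
V_1=\frac{1}{64\pi^2}\,\mathrm{Str}\,G(\mathcal M^2),\qquad
G(x)=x^2\left(\ln\frac{x}{\Lambda^2}-\frac32\right).
\end{equation}
We evaluate it on the $D$-flat part of either Goldstone manifold,
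$h_u^0=h_d^0=he^{i\delta/2}/\sqrt2$. There
\begin{equation}
m_W^2=\tfrac12g^2h^2,\qquad m_Z^2=\tfrac12(g^2+g'^2)h^2,\qquad
m_t^2=\tfrac12y^2h^2,
\end{equation}
and we define $\hat\mu=\mu_ee^{i\delta}$ and $\rho=M_g\,\mathrm{Re}\,\hat\mu$.

The main observation is that the gauge multiplets do not mix with the singlet
sector. Up to a phase, the doublet part of $\Phi$ is $h\vec n$, with $\vec n$ a
real unit vector. The EW generators are antisymmetric. Each massive vector $V$
therefore couples linearly to a single chiral multiplet, the component of
$\delta\Phi$ along a real unit vector $\vec e_V$ orthogonal to $\vec n$ in the
doublet space. Since $\vec e_V\cdot\Phi=\vec e_V\cdot\Phi^*=0$, this component
changes neither $N$ nor $P$ at first order. It has no mass mixing with $\Omega$
or with the other components of $\Phi$.

Without gauge couplings the Higgs-sector spectrum is constant along the orbit.
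With them, only the $\vec e_V$ blocks change. Each block contains a vector of
mass $m_V$, a massless would-be Goldstone boson, and a real scalar of mass
squared $m_0^2+m_V^2$. Here $m_0=0$ in the $\SO(4)$ vacuum. The gaugino and the
higgsino have diagonal masses $M_g$ and $\mu_e$ and a mixing entry $m_V$, so
their eigenvalues obey
\begin{equation}
m_+^2+m_-^2=M_g^2+|\mu_e|^2+2m_V^2,\qquad
m_+^2m_-^2=\left|M_g\hat\mu-m_V^2\right|^2 .
\label{eq:mpm}
\end{equation}
The background $D$ terms vanish, so the only other $h$-dependent masses are those
of the top and the stops. With $X=|A_t-\hat\mu^*|$, $n_W=2$ and $n_Z=1$, we
obtain up to a constant
\begin{equation}
\begin{split}
V_1={}&\frac{1}{64\pi^2}\sum_{V=W,Z}n_V
\left[3G(m_V^2)+G(m_0^2+m_V^2)-2G(m_+^2)-2G(m_-^2)\right]\\
&+\frac{3}{32\pi^2}\left[G(\mt^2+m_t^2+m_tX)+G(\mt^2+m_t^2-m_tX)-2G(m_t^2)\right].
\end{split}
\label{eq:V1}
\end{equation}
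This is the complete one-loop alignment potential, for any $h$. The singlet
sector enters only through $\mu_e$ and $m_0$, and the derivation holds for any
number of singlets.

\subsection{Mass of the lightest Higgs boson in the $\Sp(4)$ vacuum}

\noindent
In this vacuum $\sqrt2\,h=v_\EW=v\sin\phi$, and the canonical Higgs field is
$v\phi$. Regard $V_1$ as a function of $x=v_\EW^2$. At a misaligned minimum
$V_1'(x)=0$, so that
\begin{equation}
m_h^2=4v_\EW^2\cos^2\!\phi\;V_1''(x).
\end{equation}
Mixing with the heavy scalars first contributes at two loops. Expanding
Eq.~\eqref{eq:V1} for $m_t,m_V\ll\mt,M_g,|\mu_e|,m_0$ gives
\begin{equation}
\frac{m_h^2}{\cos^2\!\phi}=\frac{3m_t^4}{2\pi^2v_\EW^2}
\left[\ln\frac{\mt^2}{m_t^2}+\frac{X^2}{\mt^2}-\frac{X^4}{12\mt^4}\right]
+\sum_V\frac{n_Vm_V^4}{16\pi^2v_\EW^2}\,C_V ,
\label{eq:mh}
\end{equation}
where $C_V$ is the second derivative of the first bracket in Eq.~\eqref{eq:V1}
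with respect to $m_V^2$.

To find the sign of $C_V$, represent $G(x)$ by $2\int ds\,s\ln(s+x)$. The
divergent polynomial terms cancel in the second derivative. By
Eq.~\eqref{eq:mpm},
\begin{equation}
(s+m_+^2)(s+m_-^2)=\Delta+2m_V^2(s-\rho)+m_V^4,\qquad
\Delta=(s+M_g^2)(s+|\mu_e|^2).
\end{equation}
It follows that
\begin{equation}
C_V=2\int_0^\infty\! ds\,s\left[\frac{8(s-\rho)^2}{\Delta^2}-\frac4\Delta
-\frac{3}{(s+m_V^2)^2}-\frac{1}{(s+m_0^2)^2}\right].
\end{equation}
Since $(s-\rho)^2\le\Delta$, the first two terms add up to at most $4/\Delta$.
Integrating,
\begin{equation}
C_V\le2\ln\frac{m_V^6m_0^2}{\bar m^8},\qquad
\ln\bar m^2=\frac{M_g^2\ln M_g^2-|\mu_e|^2\ln|\mu_e|^2}{M_g^2-|\mu_e|^2}-1 .
\end{equation}
The mass $\bar m$ lies between $M_g$ and $|\mu_e|$. Unless $m_0$ is
hierarchically larger than both, the gauge and Higgs sectors together
\emph{lower} the Higgs mass.

The benchmark of Ref.~\cite{ARST} has $\mt=M_g=3$~TeV, $X=|\mu_e|=0.72$~TeV,
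$m_0=5.05$~TeV and a running top mass of 155~GeV. The first term of
Eq.~\eqref{eq:mh} is $1450~{\rm GeV}^2\times5.98$, while $C_W$ and $C_Z$ are both
below $-30$. Hence
\begin{equation}
m_h<93~{\rm GeV}.
\end{equation}
Maximal mixing, $X^2=6\mt^2$, raises the first term only to $(114~{\rm GeV})^2$.
We have not located the source of the difference from Ref.~\cite{ARST}. We note
that $125^2-80^2\simeq96^2$, which suggests a common offset in the two Goldstone
masses reported there.

For heavier stops the logarithm must be resummed. Write the SM potential as
$\lambda_h|H|^4$. Equation~\eqref{eq:mh} shows that its threshold correction is
that of the MSSM at $\tan\beta=1$~\cite{BGSS}, so
\begin{equation}
\lambda_h(\mt)\le\frac{9y_t^4}{16\pi^2}.
\label{eq:bound}
\end{equation}
This holds up to EW thresholds, which are of order $10^{-3}$ for a
non-hierarchical spectrum.

We take the SM couplings from Ref.~\cite{HZ} (see Table~\ref{tab:bench}). The
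right-hand side of Eq.~\eqref{eq:bound} is $0.043$ at the top mass, $0.0146$ at
$10^5$~GeV and $0.0069$ at $10^8$~GeV. The left-hand side is $0.0499(24)$ at
$10^5$~GeV and $0.0153(41)$ at $10^8$~GeV. Both sides fall with the scale. For
central values, the $\Sp(4)$ vacuum thus needs $\mt\gtrsim10^8$~GeV. The
shortfall is about fifteen standard deviations at $10^5$~GeV and two at
$10^8$~GeV.

\subsection{A heavy singlet selects the $\SO(4)$ vacuum}
\label{sec:select}

\noindent
We now switch on $m_\Omega$, set $\Lambda=m_\Omega$, and define
\begin{equation}
\kappa=\frac{\lambda^2}{16\pi^2},\qquad z=\frac{\lambda^2N}{m_\Omega^2}.
\end{equation}
We take $\kappa m_\Omega^2=O(\mt^2)$, with all other mass parameters of order
$\mt$ or smaller, and expand in $\kappa$. This hierarchy is radiatively stable.
The singlet couples only to $\Phi$, so it corrects $m^2$ by
$O(\kappa m_\Omega^2)$ and the sfermion masses only at two loops.

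For fields of order $m_\Omega/\lambda$, the leading part of Eq.~\eqref{eq:V0} is
\begin{equation}
m_\Omega^2(1+z)|\Omega|^2+\left|\tfrac\lambda2P+w'\right|^2 .
\end{equation}
It is non-negative and vanishes only in the valley $\Omega=P=0$, along which $N$
is arbitrary. The vacuum is determined by the terms of order
$\mt^2m_\Omega^2/\lambda^2$ that lift this valley.

We first minimize over $P$. Completing the square gives
\begin{equation}
P=-\frac{2w'}{\lambda}-\frac{4B^*}{\lambda^2},
\end{equation}
and leaves the remainder $-4|B|^2/\lambda^2-(4/\lambda)\mathrm{Re}(Bw')$. This is
of order $\mt^4/\lambda^2$ and is negligible. Minimizing over $\Omega$ then gives
\begin{equation}
\mu_e=\frac{\mu}{1+z},\qquad V_0=m^2N+\frac{|\mu|^2N}{1+z}.
\end{equation}

To the same order, the one-loop term can be evaluated in the valley with
$m_\Omega$ as the only soft mass. Choose $S_+=\sqrt N$. The multiplets $\Omega$
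and $S_-$ acquire a supersymmetric Dirac mass $\lambda\sqrt N$, and only the
scalar $\Omega$ is shifted by $m_\Omega^2$. Thus
\begin{equation}
U(N)=m^2N+\frac{|\mu|^2N}{1+z}
+\frac{G(\lambda^2N+m_\Omega^2)-G(\lambda^2N)}{32\pi^2}.
\end{equation}
The gauge and Yukawa loops do not contribute at $H_u=H_d=0$. Differentiating,
\begin{align}
U'&=m^2+\frac{|\mu|^2}{(1+z)^2}
+\kappa m_\Omega^2\left[(1+z)\ln(1+z)-z\ln z-1\right],
\label{eq:Up}\\
\frac{dU'}{dz}&=\kappa m_\Omega^2\ln\left(1+\frac1z\right)-\frac{2|\mu|^2}{(1+z)^3}.
\end{align}
Now assume
\begin{equation}
|\mu|^2\le\kappa m_\Omega^2,\qquad m^2+|\mu|^2<\kappa m_\Omega^2 .
\label{eq:cond}
\end{equation}
We have $\ln(1+1/z)\ge2/(1+2z)>2/(1+z)^3$, so the first condition makes $U$
strictly convex. The second gives $U'(0)<0$, while $U'$ grows like $\ln z$ at
large $z$. Hence $U$ has exactly one minimum. It lies at $z=O(1)$ for generic
parameters, and any chosen $z$ is obtained by solving $U'=0$ for $m^2$.

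At this minimum $|P|/N=O(\kappa)$. The unbroken group is therefore $\SO(4)$, and
Eq.~\eqref{eq:both} holds. In MSSM language,
\begin{equation}
m_{H_u}^2+|\mu_e|^2=m_{H_d}^2+|\mu_e|^2=b=0
\end{equation}
before the gauge and Yukawa loops are included. This holds throughout the
region~\eqref{eq:cond}, with no relation among $m^2$, $\mu$ and $B$. The
symmetry-breaking scale and the mass of the radial mode are
\begin{equation}
v=\frac{\sqrt{2z}}{\lambda}\,m_\Omega,\qquad m_r^2=2z\,\frac{dU'}{dz}.
\label{eq:v}
\end{equation}
So $v$ is tied to the largest soft mass, which exceeds $\mt$ by a factor of order
$4\pi/\lambda$.

\subsection{Alignment and components of the Higgs bosons}

\noindent
The potential for small doublet fields is
\begin{equation}
V=m_u^2|H_u|^2+m_d^2|H_d|^2+(b\,H_u\cdot H_d+\hc)+V_D ,
\label{eq:VH}
\end{equation}
and all three masses come from $\SU(4)$-breaking loops. We take $\mu_e$ real and
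define $L=\ln(\Lambda^2/\mt^2)$ and
\begin{equation}
I_n=\frac{M_g^n\,\ell(M_g^2)-\mu_e^n\,\ell(\mu_e^2)}{M_g^2-\mu_e^2},\qquad
\ell(x)=\ln\frac{\Lambda^2}{x}+1,\qquad n=2,4 .
\end{equation}

Gauge loops treat the two doublets alike, so their contribution can be read off
from Eq.~\eqref{eq:V1}. To first order in $m_V^2$, Eq.~\eqref{eq:mpm} gives
\begin{equation}
m_+^2=M_g^2+2m_V^2\frac{M_g^2+\rho}{M_g^2-\mu_e^2},\qquad
m_-^2=\mu_e^2-2m_V^2\frac{\mu_e^2+\rho}{M_g^2-\mu_e^2}.
\end{equation}
The bosons do not contribute at this order because $m_0=0$. Using
$G'(x)=-2x\,\ell(x)$ and $\sum_Vn_Vm_V^2=\gamma h^2/2$, the gauge term is
$\gamma h^2(I_4+\rho I_2)/16\pi^2$.

Sfermion $D$-term loops cancel for a common $\mt$. The stop masses squared are
otherwise $\mt^2+y^2|h_u^0|^2\pm y|A_th_u^0-\mu_eh_d^{0*}|$, which contribute
\begin{equation}
-\frac{3y^2}{16\pi^2}\left[2\mt^2(L+1)|h_u^0|^2
+L\,|A_th_u^0-\mu_eh_d^{0*}|^2\right].
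\end{equation}
Comparison with Eq.~\eqref{eq:VH} yields
\begin{equation}
\begin{split}
16\pi^2m_u^2&=\gamma I_4-3y^2\left[2\mt^2(L+1)+A_t^2L\right],\\
16\pi^2m_d^2&=\gamma I_4-3y^2\mu_e^2L,\\
16\pi^2b&=-\mu_e\left(\gamma M_gI_2+3y^2A_tL\right).
\end{split}
\label{eq:masses}
\end{equation}
The logarithms agree with the MSSM renormalization-group equations~\cite{Martin}.
For $\mt^2\sim\kappa m_\Omega^2$, these masses are two loop factors below
$m_\Omega^2$.

Two-loop graphs containing $\Omega$ add terms of order $\gamma\kappa m_\Omega^2$
or $3y^2\kappa m_\Omega^2$ to the right-hand sides. We have not computed them.
They are threshold effects at $\Lambda$ and carry no factor of $L$, since the
running below $\Lambda$ is that of the MSSM with massless doublets. Their
relative size is $O(1/L)$, where $L=\ln(1/\kappa)+O(1)$.

A small Fermi scale requires the determinant of the mass matrix to be small and
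negative. Choosing the sign of $\mu_e$ so that $b>0$, this means
\begin{equation}
m_d^2=b\tan\beta,\qquad m_u^2=b\cot\beta,
\label{eq:align}
\end{equation}
up to terms of order $m_h^2$. The light doublet is
$\sin\beta\,H_u+\cos\beta\,\tilde H_d$, with $\tilde H_d$ the conjugate of $H_d$.
The orthogonal doublet has $m_A^2=m_u^2+m_d^2$.

Every $t=\tan\beta>1$ can be realized. Set $A_t=0$, $k=3y^2/\gamma$ and
$r=|\mu_e|/M_g$. At leading order in $L$ we have $I_2=L$ and
$I_4=(M_g^2+\mu_e^2)L$, and Eq.~\eqref{eq:align} becomes
\begin{equation}
(k-1)r^2+tr-1=0,\qquad 2k\,\frac{\mt^2}{M_g^2}=1+r^2-\frac rt .
\label{eq:sumrule}
\end{equation}
The first equation has the simple positive root
\begin{equation}
r=\frac{2}{t+\sqrt{t^2+4(k-1)}} .
\end{equation}
The square root is real for $t\ge2$. It is also real for $1<t<2$, because then
$k>1$ for the measured couplings at all scales up to $10^8$~GeV. The right-hand
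side of the second equation is positive, so it fixes $M_g/\mt$. The Jacobian of
the system with respect to $(r,\mt^2/M_g^2)$ is triangular and nonzero. By the
implicit function theorem, small corrections such as the $O(1/L)$ terms shift the
solution without removing it. Finally, Eq.~\eqref{eq:cond} is met by taking
$\kappa m_\Omega^2\ge(1+z)^2\mu_e^2$.

We must also check for deeper minima far out on the Goldstone manifold, again for
$A_t=0$. At large field values $V_D$ dominates except along the $D$-flat
directions, where Eq.~\eqref{eq:V1} applies. For $h\lesssim\mt$, the term
proportional to $L$ dominates, and it is at least
$\frac12h^2m_A^2(1-\sin2\beta)>0$. For $m_V,m_t\gg\mt$, Eq.~\eqref{eq:V1} becomes
\begin{equation}
\frac{32\pi^2V_1}{h^2}=\gamma\left[(M_g^2+\mu_e^2)(L_V+1)+|M_g+\hat\mu|^2L_V\right]
-3y^2\left[2\mt^2(L_t+1)+\mu_e^2L_t\right].
\label{eq:far}
\end{equation}
Here $L_t=\ln(\Lambda^2/m_t^2)$, and $L_V$ is the average of
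$\ln(\Lambda^2/m_V^2)$ with weights $n_Vm_V^2$.

The manifold ends at $h^2\simeq N/2$, so $L_t\ge0$ everywhere if
$y^2z\le4\lambda^2$. If also $L_V\ge L_t$, the leading-order form of
Eq.~\eqref{eq:masses} shows that the right-hand side of Eq.~\eqref{eq:far} is at
least
\begin{equation}
\frac{16\pi^2}{L}\left[m_u^2+L_t\,m_A^2(1-\sin2\beta)\right]>0 .
\end{equation}
Both conditions hold in the examples below. At large $L$, the EW vacuum is thus
the global minimum of the one-loop potential on the Goldstone manifold. Near
$h\sim v$ the omitted two-loop terms have relative size $\kappa m_\Omega^2/M_g^2$,
so this last statement extends beyond one loop only when that ratio is small. The
local minimum does not depend on this restriction.

\subsection{Spectrum and mass of the lightest Higgs boson}

\noindent
Since the tree-level potential of the doublets is $V_D$, the SM quartic coupling
obeys the MSSM matching condition~\cite{BGSS}
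\begin{equation}
\lambda_h(\mt)=\frac{g^2+g'^2}{8}\cos^22\beta
+\frac{3y_t^4}{16\pi^2}\left(\frac{X_t^2}{\mt^2}-\frac{X_t^4}{12\mt^4}\right),
\label{eq:match}
\end{equation}
with $X_t=A_t-\mu_e\cot\beta$. We have omitted EW thresholds of order $10^{-3}$,
including singlet loops of order $\kappa g^2$. Exchange of the radial mode adds a
term of order $m_A^4/(Nm_r^2)$, which is about $10^{-4}$ below.

The first term of Eq.~\eqref{eq:match} takes every value between $0$ and
$(g^2+g'^2)/8\simeq0.06$. The measured $\lambda_h$ lies in this interval for all
$\mt$ between $10^5$ and $10^8$~GeV~\cite{HZ}. The observed Higgs mass and Fermi
scale can therefore be reproduced throughout this range.

Lower scales are possible as well. For $|\mu_e|\ll M_g$ and nonzero $A_t$,
Eq.~\eqref{eq:align} gives
\begin{equation}
\gamma M_g^2\simeq3y^2(2\mt^2+A_t^2),\qquad
\tan\beta\simeq\frac{\gamma M_g^2}{|\mu_e(\gamma M_g+3y^2A_t)|}.
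\end{equation}
Large $\tan\beta$ is thus compatible with maximal stop mixing. In that limit MSSM
calculations give 125~GeV for stops near 2~TeV~\cite{DR}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & I & II\\ \hline
$\mt$ [GeV] & $10^5$ & $10^8$\\
$y_t,\ g,\ g'$ & $0.7115,\ 0.6164,\ 0.3722$ & $0.5892,\ 0.5869,\ 0.3888$\\
$\lambda_h(\mt)$ in the SM & $0.0499(24)$ & $0.0153(41)$\\ \hline\hline
$M_g/\mt$ & $1.718$ & $1.646$\\
$|\mu_e|/\mt$ & $0.434$ & $0.949$\\
$m^2/\mt^2$ & $0.40$ & $-0.31$\\
$m_\Omega$ [GeV] & $2.5\times10^6$ & $2.5\times10^9$\\ \hline\hline
$I_2,\ I_4/\mt^2$ & $6.168,\ 19.92$ & $5.893,\ 22.76$\\
$16\pi^2(m_u^2,\,m_d^2,\,b)/\mt^2$ & $1.46,\ 23.5,\ 5.88$ & $6.30,\ 18.9,\ 10.9$\\
$\tan\beta$ & $4.0$ & $1.73$\\
$\lambda_h(\mt)$ from Eq.~\eqref{eq:match} & $0.0505$ & $0.0162$\\
$m_A/\mt,\ m_r/\mt$ & $0.40,\ 1.06$ & $0.40,\ 0.74$\\
$v$ [GeV] & $2.8\times10^6$ & $2.8\times10^9$\\ \hline
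\end{tabular}
\caption{Two solutions in the $\SO(4)$ vacuum with $\lambda=0.63$, $z=1/4$,
$A_t=0$ and $\Lambda=m_\Omega=25\,\mt$. The upper block contains the SM couplings
of Ref.~\cite{HZ}, which correspond to a Higgs mass of 125.1~GeV. The middle block
contains model parameters. The lower block follows by substitution into the
formulas of the text.}
\label{tab:bench}
\end{table}

Table~\ref{tab:bench} gives two solutions of Eqs.~\eqref{eq:Up},
\eqref{eq:masses} and~\eqref{eq:align}, with the finite one-loop terms included.
We use essentially the same singlet coupling as Ref.~\cite{ARST}. Both points
satisfy Eq.~\eqref{eq:cond}, with $\kappa m_\Omega^2=1.57\,\mt^2$, and both
reproduce the measured quartic coupling within its error. The digits are shown so
that the substitution can be checked. We expect higher orders to move the mass
ratios by 10--20\%.

At point~I the sfermions weigh 100~TeV, the EW gauginos 170~TeV, the higgsinos
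43~TeV and the second Goldstone doublet 40~TeV. The heavy singlet states have
masses $\sqrt z\,m_\Omega$ and $\sqrt{1+z}\,m_\Omega$, in the PeV range. The scale
$v$ is 500 times that of Ref.~\cite{ARST}. Besides the SM fields, the light states
are the massless singlet Goldstone boson and a singlet fermion of mass
$O(\kappa\mt)$. Their couplings to the SM are suppressed by powers of $1/v$.

The smallness of the determinant in Eq.~\eqref{eq:align} is a tuning. Its size is
set by the stop term in Eq.~\eqref{eq:masses} relative to $m_h^2/2$, and is about
one part in $2\times10^5$ at point~I. It is governed by $\mt$ and not by the much
larger scales $m_\Omega$ and $v$. We do not claim to reduce the tuning below that
of doubly protected or twin models with TeV-scale partners.

\section{Conclusions}
\label{sec:conc}

\noindent
We have computed the one-loop alignment potential of the supersymmetric $\SU(4)$
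Goldstone-Higgs model in closed form. In its $\Sp(4)$ vacuum the singlet sector
does not raise the Higgs mass, and degenerate multi-TeV stops cannot give 125~GeV.

The same superfields have a second vacuum, with $\SU(4)\to\SO(4)$. It is not an
isolated minimum at tree level, but the singlet soft mass selects it radiatively
in the region~\eqref{eq:cond}. Both doublets are then pGBs. The $D$-term quartic
is retained, and $\tan\beta$ follows from the gaugino, higgsino and stop masses
through Eq.~\eqref{eq:sumrule}. The $\SU(4)$-breaking scale remains tied to the
largest soft mass, and both now lie two loop factors above the Goldstone masses.
The observed Higgs mass is reproduced with these scales anywhere between a few
times $10^6$ and a few times $10^9$~GeV.

We have assumed $\SU(4)$-invariant parameters at $\Lambda$, and we have not
examined vacua with sfermion expectation values. The origin of this boundary
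condition and the cosmology of the light singlets are left open.

\end{document}
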